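# Bound states of massive complex ghosts at arbitrarily weak coupling in six-derivative theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superrenormalizable gravity with six derivatives can have pairs of ghosts with complex conjugate masses. In a scalar toy model with a contact interaction, such a pair is known to form a normal bound state if the coupling is strong enough. We show that no critical coupling is needed once the massless mode is kept. For any complex mass, the ladder equation of the six-derivative scalar model has infinitely many bound states with real masses at every coupling. With massless exchange we solve it exactly. With the full six-derivative propagator exchanged, we prove that at weak coupling all poles below threshold are real, simple and given by a Bohr formula. The lightest state is a normal scalar, and a state of spin $\ell$ has norm of sign $(-1)^\ell$. Finally, we derive the corresponding spectrum in six-derivative gravity at leading order in the Newton constant. Its lowest level contains fifteen normal states and ten ghosts.

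## 1 Introduction

Higher derivatives make quantum gravity renormalizable [1], and with six or more of them the theory is superrenormalizable [2]. The price is the presence of massive ghosts. In six-derivative models these may come in complex conjugate pairs [3], as in the theories of Lee and Wick [4]. It is then natural to ask whether the members of a pair combine into normal particles.

Asorey, Krein, Pardina and Shapiro [5] studied this question in a scalar toy model. They dropped the massless mode, coupled the ghosts through $\lambda_{12}\varphi_1^2\varphi_2^2$ and summed the chain of bubbles. For $m^2=(1+i)\mu^2$ they found numerically one normal bound state in the correlator of $\varphi_1\varphi_2$. It exists for $0.68\pi^5\le\lambda_{12}\le3.91\pi^5$, a window that depends on the subtraction point. (They also examined the channels $\varphi_1^2$ and $\varphi_2^2$, which we do not consider.) They suggested graviton exchange as a possible source of binding, and later studied the spectral representation of the same correlator [6]. Oda [7] recovered the bound state in the operator formalism and remarked that it dissolves at weak coupling.

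Related ideas come from QCD, where pairs of complex poles have been used to build real spectral densities [8], bubble-chain bound states [9] and numerical Bethe–Salpeter solutions with real masses [10]. For free ghost pairs, Holdom [11] showed that states even and odd under the interchange of the two masses have opposite norms.

In the present work we keep the massless mode and obtain the following results.

*i)* The pair binds at every coupling and for every complex mass, with infinitely many real levels for each spin. The binding requires no subtraction.

*ii)* For massless exchange the spectrum and the signs of the norms are found exactly. If this exchange is added to the model of [5], however weakly, its coupling window disappears.

*iii)* For exchange of the full six-derivative propagator, the spectrum below threshold is completely classified at weak coupling. It has no complex poles and no tachyons.

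*iv)* In six-derivative gravity the same mechanism binds the tensor ghosts.

The first three results are proved within the ladder approximation, which replaces the bubble chain of [5]. The last one is a leading-order perturbative calculation.

Our starting point is the model of Wick and Cutkosky [12, 13], reviewed in [14]. For real masses, its reduction to an ordinary differential equation and the map from unequal to equal masses are classical. The role of conformal symmetry is explained in [15]. The new ingredients are the unitary form of this map for conjugate masses, the resulting rule for the norms, and the estimates for the six-derivative kernel, which has no conformal symmetry.

Sec. 2 introduces the model and Sec. 3 the ladder equation. Secs. 4 and 5 treat massless and six-derivative exchange. Sec. 6 deals with gravity, and Sec. 7 contains the conclusions. The signature is Euclidean throughout.

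## 2 Six-derivative model in second-order form

Consider the free action of [5] with a cubic vertex, the analogue of the three-graviton vertex,

$$
S=\int d^4x\,\Big\{\frac{1}{2|m|^4}\Psi(-\partial^2)(-\partial^2+m^2)(-\partial^2+m^{*2})\Psi+\frac{g_0}{3!}\Psi^3\Big\}.
\tag{2.1}
$$

Here $m=a+ib=|m|e^{i\theta}$ with any $0<\theta<\pi/2$. The propagator is

$$
D(p)=\frac{|m|^4}{p^2|p^2+m^2|^2}=\frac1{p^2}+\frac{\beta^2}{p^2+m^2}+\frac{\beta^{*2}}{p^2+m^{*2}},\qquad \beta^2=\frac{m^{*2}}{m^2-m^{*2}}.
\tag{2.2}
$$

Thus $\Psi=\varphi_3+\beta\varphi_1+\beta^*\varphi_2$, where $\varphi_3$ is massless and $\varphi_1,\varphi_2$ have propagators $(p^2+m^2)^{-1}$ and $(p^2+m^{*2})^{-1}$. Hermitian conjugation interchanges $\varphi_1$ and $\varphi_2$. These fields differ from those of [5] by opposite phases, which cancel in $\varphi_1\varphi_2$.

Let the ghosts have momenta $P/2\pm q$ before scattering and $P/2\pm k$ after it. The vertices $\varphi_1\varphi_1\Psi$, $\varphi_2\varphi_2\Psi$ and $\varphi_1\varphi_2\Psi$ are proportional to $\beta^2$, $\beta^{*2}$ and $|\beta|^2$. The direct and crossed exchanges of $\Psi$ therefore give

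$$
V(k,q)=g^2\big[D(k-q)+D(k+q)\big],\qquad g^2=g_0^2|\beta|^4>0.
\tag{2.3}
$$

The phases of the ghost residues have cancelled, and the force is attractive. Its long-range part and the dimensionless couplings are

$$
V_0(k,q)=\frac{g^2}{(k-q)^2},\qquad \lambda=\frac{g^2}{16\pi^2|m|^2},\qquad \alpha=\pi\lambda.
\tag{2.4}
$$

The ladder approximation iterates the kernel between free $\varphi_1\varphi_2$ propagators. It omits self-energies, vertex corrections, crossed ladders, annihilation and transitions to other two-particle channels.

## 3 Ladder equation and the norm of a bound state

Take $P=(2iE,\mathbf 0)$, so that $s=-P^2=4E^2$. Write $\omega=\sqrt{\mathbf k^2+m^2}=A+iB$. Then $AB=ab$ and $2A^2=|\mathbf k^2+m^2|+\mathbf k^2+\operatorname{Re}m^2$. The derivative of the last expression with respect to $\mathbf k^2$ is $1+\cos\arg(\mathbf k^2+m^2)\ge2\cos^2\theta$. Hence

$$
A^2-a^2\ge\mathbf k^2\cos^2\theta,\qquad 0\le b-B\le\frac ba(A-a).
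\tag{3.1}
$$

The product of the two ghost propagators is

$$
W(k)=\frac1{[(k_0+iE)^2+\omega^2][(k_0-iE)^2+\omega^{*2}]}=\frac1{N_-N_+},\qquad N_\mp=(k_0\pm B)^2+(A\mp E)^2.
\tag{3.2}
$$

For real $k$ it is analytic in the strip $|\operatorname{Re}E|<a$. This strip contains all Euclidean momenta and all complex masses with real part below the threshold $2a$. All statements about poles refer to it.

With the measure $d^4k/(2\pi)^4$ understood, the ladder sum is

$$
\mathcal G=W+WVW+\dots=W^{1/2}(1-K)^{-1}W^{1/2},\qquad K=W^{1/2}VW^{1/2}.
\tag{3.3}
$$

The operator $K$ is analytic in $E$. It is compact on $L^2(\mathbb R^4)$, since $D$ is integrable and $W$ is bounded and vanishes at infinity. The poles of $\mathcal G$ correspond to solutions of the Bethe–Salpeter equation $\chi=WV\chi$ with $W^{-1/2}\chi\in L^2$.

For real $E$ the two propagators in (3.2) are complex conjugates. Therefore $W>0$ and $K$ is self-adjoint. Its nonzero eigenvalues $\nu_j(s)$ and orthonormal eigenvectors $e_j$ can be chosen analytic in $s$ [16]. If the eigenvalues equal to one at $s=M^2>0$ have nonzero slopes, then

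$$
\mathcal G=\sum_{\nu_j(M^2)=1}\frac{|\chi_j\rangle\langle\chi_j|}{\nu_j'(M^2)\,(M^2-s)}+\text{regular},\qquad\chi_j=W^{1/2}e_j.
\tag{3.4}
$$

The norm of a bound state has the sign of the residue in the correlator of an operator with its adjoint. Consider

$$
O_\zeta(x)=\int d^4r\,\zeta(r)\,\varphi_1(x+r/2)\,\varphi_2(x-r/2),
$$

with $\zeta$ smooth and of compact support. The Euclidean adjoint reflects time, conjugates $\zeta$ and interchanges the fields. Restoring their order sends $r\to-r$, so the adjoint has the profile $\zeta^*(r_0,-\mathbf r)$. The correlator in momentum space is then $\langle\Pi\hat\zeta,\mathcal G\hat\zeta\rangle$, where $\Pi$ is the reflection $\mathbf k\to-\mathbf k$. Since $K$ commutes with spatial rotations and reflections, (3.4) gives for a state of spin $\ell$

$$
\operatorname{sign}(\text{norm})=(-1)^\ell\operatorname{sign}\nu_j'(M^2).
\tag{3.5}
$$

The factor $(-1)^\ell$ is the interchange parity that [11] identified for free pairs. The second factor is dynamical and has to be computed.

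## 4 Bound states from the exchange of the massless mode

Let $K_0=W^{1/2}V_0W^{1/2}$. In this section and the next we set $|m|=1$, restoring it in the final formulas.

In $\mathbb R^{1,5}$, with signature $(-,+,\dots,+)$, define

$$
X(k)=\Big(\frac{1+k^2}2,\frac{1-k^2}2,k\Big),\qquad I=\Big(\frac12,-\frac12,0\Big).
$$

These null vectors satisfy $-2X(k)\cdot X(q)=(k-q)^2$ and $-2X\cdot I=1$. For $0<E<a$ put $Y=[X(c)+m^2I]/m$, where $c=(-iE,\mathbf 0)$. Then $-2mX(k)\cdot Y=(k_0+iE)^2+\omega^2$, and

$$
Y\cdot Y=-1,\qquad Y\cdot Y^*=2u-1,\qquad u=\frac{s+4b^2}{4|m|^2}\in(0,1).
\tag{4.1}
$$

It follows that $Y=\pm\sqrt{1-u}\,\hat t+i\sqrt u\,\hat z$. Here $\hat t$ is a real future-directed unit vector, $\hat z$ is a real spacelike unit vector orthogonal to it, and both are fixed by spatial rotations and reflections.

Now write $X(k)=(\hat t+\xi)/\Omega$, with $\xi$ a unit vector orthogonal to $\hat t$. The map $k\mapsto\xi\in S^4$ is a real conformal transformation. With $z=\xi\cdot\hat z$, it gives

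$$
(k-q)^2=\frac{|\xi-\xi'|^2}{\Omega\Omega'},\qquad d\xi=\Omega^4d^4k,\qquad W=\frac{\Omega^2w}4,\qquad w=\frac1{1-u(1-z^2)}.
\tag{4.2}
$$

The Green function of $\mathcal L=-\Delta_{S^4}+2$ is $(4\pi^2|\xi-\xi'|^2)^{-1}$. Division by $\Omega^2$ is unitary up to a constant, so

$$
K_0\simeq\lambda\,w^{1/2}\mathcal L^{-1}w^{1/2}.
\tag{4.3}
$$

The right-hand side is the kernel for two equal real masses $|m|$ at squared energy $s+4b^2$.

Let us show that this relation determines the poles in the whole strip. The eigenvalues of $\mathcal L$ are $(N+1)(N+2)$, with multiplicity $O(N^3)$, so $\operatorname{Tr}\mathcal L^{-3}<\infty$. By stereographic projection, $(1+k^2)^{-1}V_0(1+k^2)^{-1}$ is unitarily equivalent to $\lambda\mathcal L^{-1}$. Since $(1+k^2)W^{1/2}$ is bounded and analytic in $E$, the regularized determinant $\det_3(1-K_0)$ [17] is analytic in the strip.

The function $\det_3(1-\lambda w\mathcal L^{-1})$ is also analytic there, because $u\notin[1,\infty)$. The two determinants agree for $0<E<a$, and hence everywhere. A pole therefore occurs exactly when $\mathcal LF=\lambda wF$ has a nonzero solution. Multiplying by $F^*$, integrating and taking the imaginary part, we get

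$$
\operatorname{Im}u\int d\xi\,(1-z^2)|wF|^2=0.
$$

Thus every pole lies at real $s$.

To separate variables, set $z=\tanh\tau$ and $F=\cosh\tau\,f(\tau)\,\mathcal Y$, where $\mathcal Y$ is a harmonic of degree $n-1$ on $S^3$. There are $n^2$ such harmonics, with spins $\ell=0,\dots,n-1$. The equation becomes

$$
-f''+n^2f=\lambda vf,\qquad v=\frac1{\sinh^2\tau+\epsilon^2},\qquad\epsilon^2=1-u.
\tag{4.4}
$$

Let $\lambda_{n\kappa}(u)$ be the value of $\lambda$ for which there is a decaying solution with $\kappa$ nodes. The eigenvalues of $K_0$ are $\lambda/\lambda_{n\kappa}(u)$. By the Hellmann–Feynman formula,

$$
\frac{d}{du}\frac1{\lambda_{n\kappa}}=\frac{\int v^2f^2}{\int(f'^2+n^2f^2)}>0.
\tag{4.5}
$$

Moreover, $\lambda_{n\kappa}$ increases with $n$ and tends to infinity as $u\to-\infty$.

For $\kappa=0$, the number $1/\lambda_{n0}$ is the largest eigenvalue of the kernel $v^{1/2}(\tau)e^{-n|\tau-\tau'|}v^{1/2}(\tau')/2n$. The trace bounds it from above and the trial function $v^{1/2}$ from below:

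$$
\frac{\big(\int ve^{-n|\tau|}\big)^2}{2n\int v}\le\frac1{\lambda_{n0}}\le\frac1{2n}\int v\le\frac\pi{2n\epsilon}.
\tag{4.6}
$$

For $\epsilon<1$ we have

$$
\int v=\frac{2\arccos\epsilon}{\epsilon\sqrt{1-\epsilon^2}},\qquad
\int v\,(1-e^{-n|\tau|})\le\int\frac{\min(1,n|\tau|)}{\tau^2+\epsilon^2}\,d\tau\le n\Big[2+\log\Big(1+\frac1{n^2\epsilon^2}\Big)\Big].
$$

The two sides of (4.6) thus agree up to a relative error $O(n\epsilon\,|\log n\epsilon|)$ for small $n\epsilon$. In particular $\lambda_{n0}\to0$ as $u\to1$, and for small $\lambda_{n0}$

$$
\epsilon=\frac{\pi\lambda_{n0}}{2n}\big[1+O(\lambda_{n0}|\log\lambda_{n0}|)\big],
\tag{4.7}
$$

uniformly in $n$.

For $\kappa=1$ the solution is odd. Hardy's inequality $\int f'^2\ge\frac14\int f^2/\tau^2$ then gives $\lambda_{n\kappa}\ge\lambda_{n1}>1/4$ for all $\kappa\ge1$. These eigenvalues tend to $1/4$ as $u\to1$ [12–14].

We arrive at the complete spectrum. The poles are at

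$$
M_{n\kappa}^2=4a^2-4|m|^2(1-u_{n\kappa}),\qquad\lambda_{n\kappa}(u_{n\kappa})=\lambda.
\tag{4.8}
$$

The series $\kappa=0$ exists for every $\lambda>0$, and those with $\kappa\ge1$ exist only for $\lambda>1/4$. By (4.6), $0<4a^2-M_{n0}^2\le\alpha^2|m|^2/n^2$, so infinitely many masses are real and positive at any coupling. By (3.5) and (4.5), each pole with $M^2>0$ is simple and its states have norm of sign $(-1)^\ell$. This differs from the rule $(-1)^\kappa$ for ordinary constituents [14].

Tachyons are absent exactly when $\lambda\le\lambda_{10}(\sin^2\theta)$. Since $\lambda_{10}(0)=2$ and $v\le[(1-u)\cosh^2\tau]^{-1}$ for $u\ge0$, it suffices that $\lambda\le2\cos^2\theta$.

Let us now return to the operator $\varphi_1\varphi_2$ of [5]. Its ladder correlator is $C_0(s)=\langle1,\mathcal G\,1\rangle$. Only the term without rungs diverges, and we subtract it as in [5]. The others converge, because $V_0W1=O(k^{-2}\log k)$.

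Each scalar state contributes to $C_0$ a residue $|\int\chi|^2/\nu'\ge0$. At large $k$ the Bethe–Salpeter equation gives $\chi\sim g^2k^{-6}\int\chi$, whereas $\chi\propto\Omega^3wF$. Hence $\int\chi$ is a nonzero multiple of $F(\xi_\infty)$, where $\xi_\infty$ is the image of $k=\infty$. From $I\cdot Y=-1/2m$ we find

$$
z_\infty^2=\frac{b^2(1-u)}{a^2u}<1\qquad(s>0).
$$

The point $\xi_\infty$ is fixed by spatial rotations, so the $\ell=0$ harmonic does not vanish there. For $\kappa=0$, neither does $f$. Thus $C_0$ has infinitely many poles in $0<s<4a^2$, all with positive residues.

Including the contact interaction of [5] replaces $C_0$ by

$$
C=\frac{C_0}{1-\lambda_{12}C_0}.
\tag{4.9}
$$

At $g=0$ this is the bubble chain of that paper. For $g\ne0$, the function $C_0$ runs from $-\infty$ to $+\infty$ between consecutive poles, so it crosses $1/\lambda_{12}$ upwards in each interval. Unless $1/\lambda_{12}$ is one of the countably many critical values of $C_0$, such a crossing is a simple pole of $C$ with residue $1/(\lambda_{12}^2C_0')>0$.

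Therefore, for any $g\neq0$ and any subtraction point, (4.9) has infinitely many real poles for every real $\lambda_{12}$. Outside a countable set of $\lambda_{12}$, infinitely many of them are normal scalar bound states.

## 5 Bound states from the exchange of the six-derivative propagator

We turn to the kernel (2.3) and write $V=V_0+R$. The symbol $\lesssim$ denotes an inequality up to a constant depending only on $\theta$.

By the symmetry $(E,k_0)\to(-E,-k_0)$, we may take $E=E_1+iE_2$ with $0\le E_1<a$. Define

$$
d=A-E_1,\qquad d'=A+E_1,\qquad k_\pm=(-b\pm E_2,\mathbf 0),\qquad\delta=\tfrac18\min(a,b).
$$

The two inverse ghost propagators have moduli $|k_0\mp E_2+B+id|\,|k_0\mp E_2-B+id'|$. Put $p=k-k_\pm$. By (3.1), the first factor is $\gtrsim|p_0|+A-a$ and the second is $\gtrsim|p_0|+A$. Also $A(A-a)\gtrsim\mathbf k^2$. Therefore

$$
|W(k)|\lesssim\eta(k-k_+)\,\eta(k-k_-),\qquad\eta(p)=\frac1{|p_0|+p^2},
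\tag{5.1}
$$

uniformly up to the threshold. The function $\eta$ is locally in $L^r$ for $r<5/2$.

Both $|V|$ and $|R|$ are $\lesssim\alpha[(k-q)^{-2}+(k+q)^{-2}]$. For any kernel $U$ with this bound, the Hölder and Hardy–Littlewood–Sobolev inequalities [18] give

$$
\big\|\,|w_1|^{1/2}U|w_2|^{1/2}\big\|\lesssim\alpha\,\|w_1\|_r^{1/2}\|w_2\|_{r'}^{1/2},\qquad\frac1r+\frac1{r'}=1.
\tag{5.2}
$$

We use only $r=2$ and $r=6/5$. There are two regions to consider.

*i)* $|E_2|\ge\delta$. The singularities in (5.1) are separated, so $\|W\|_2\lesssim1$ and $\|K\|\lesssim\alpha$. The same holds at $E=0$. Furthermore, $\|W\|_2\to0$ as $|E_2|\to\infty$. By the analytic Fredholm theorem, the poles of $\mathcal G$ are isolated at every coupling.

*ii)* $|E_2|<\delta$. Let $\mathcal B$ be the ball of radius $b/2$ centred at $(-b,\mathbf 0)$. Inside it, (5.1) bounds $W$ in $L^{6/5}$ and hence in $L^1$. Outside it, $|W|\lesssim(1+k^2)^{-2}$.

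For $k,q\in\mathcal B$ we have $|k+q|\ge b$, and $D(p)-1/p^2$ is bounded by (2.2). Thus $|R|\lesssim\alpha$ on $\mathcal B\times\mathcal B$, and the $L^1$ bound controls this block. For the mixed blocks we use (5.2) with $r=6/5$, and for the outer block with $r=2$. The result is

$$
\big\|\,|W|^{1/2}R\,|W|^{1/2}\big\|\lesssim\alpha.
\tag{5.3}
$$

This bound is uniform up to the threshold and holds for all $\alpha$.

Existence of bound states follows at once. For real $E$, fix $\ell$ and its projection. Let $\nu_j$ and $\nu_j^0$ be the $j$-th min–max eigenvalues of $K$ and $K_0$ in this sector, counted from above. Then

$$
|\nu_j-\nu_j^0|\lesssim\alpha,\qquad\nu_j^0\ge\frac\lambda{\lambda_{\ell+j,0}(u)}\to\infty\quad\text{as }E\to a.
\tag{5.4}
$$

By compactness, only finitely many $\nu_j$ are at least one at $E=0$. All the others must cross one. Hence, at every coupling and for every spin, there are infinitely many bound states with real masses accumulating at $2a$.

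It remains to exclude complex poles and to fix the signs of the slopes at small $\alpha$. Region *i)* and the point $E=0$ are then free of poles, since $\|K\|<1$. In region *ii)* define

$$
J=d\operatorname{Re}N_+-d'\operatorname{Re}N_-.
$$

From (3.2), $\operatorname{Im}W^{-1}=-2E_2J$. For real $E$ one also has $\partial_EW^{-1}=-2J$. We shall prove that every nonzero solution of $\chi=WV\chi$ obeys

$$
\int J|\chi|^2>0.
\tag{5.5}
$$

Since $|E_2|\le d'/8$, we have $\operatorname{Re}N_+\ge|N_+|/2$ and $|N_+|\ge d'^2/2$. Consequently

$$
J|W|\ge\frac d{2|N_-|}-\frac2a.
\tag{5.6}
$$

Let $\Sigma$ be the set of $k$ where $d/|N_-|<12/a$. Then $J|W|\ge4/a$ outside $\Sigma$, and $J|W|\ge-2/a$ on it. It suffices to show that a solution has little weight on $\Sigma$.

On $\Sigma$ we have $|N_-|\gtrsim A-a$. Everywhere,

$$
|N_-|\ge\min_\pm(k_0+B\mp E_2)^2+(A-a)^2.
$$

Adding these bounds and using (3.1) gives $|N_-|\gtrsim\min_\pm|k-k_\pm|^2$ on $\Sigma$. Hence $1_\Sigma|W|\lesssim\sum_\pm|k-k_\pm|^{-2}$.

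As an operator, $V_0=4\pi\alpha\,(-\pi\partial_k^2)^{-1}$, which is positive. Hardy's inequality in four dimensions, $\int|\phi|^2/|k-k_\pm|^2\le\int|\partial\phi|^2$, therefore yields

$$
\big\|1_\Sigma|W|^{1/2}V_0^{1/2}\big\|^2\lesssim\alpha.
\tag{5.7}
$$

Normalize $e=|W|^{-1/2}\chi$ to one. The equation for $\chi$ implies

$$
\langle\chi,V\chi\rangle=\int W^{-1}|\chi|^2,
\tag{5.8}
$$

whose modulus is at most one. By (5.3), $\|V_0^{1/2}\chi\|^2\le1+O(\alpha)$. Since $|e|=|W|^{1/2}|V\chi|$, we obtain

$$
\|1_\Sigma e\|\le\big\|1_\Sigma|W|^{1/2}V_0^{1/2}\big\|\,\|V_0^{1/2}\chi\|+\big\|\,|W|^{1/2}R|W|^{1/2}\big\|\lesssim\alpha^{1/2}.
$$

Thus $\int J|\chi|^2\ge(4-6\|1_\Sigma e\|^2)/a>0$ for small $\alpha$, which proves (5.5).

This inequality has two consequences. First, the left-hand side of (5.8) is real, so $E_2\int J|\chi|^2=0$ and $E$ is real. Second, at a real pole the Hellmann–Feynman formula gives

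$$
\frac{d\nu}{dE}=\langle e,(\partial_E\log W)e\rangle=2\int J|\chi|^2>0.
$$

Every eigenvalue therefore crosses one upwards, and so crosses it exactly once.

At the crossing, (5.4) gives $\nu_j^0=1+O(\alpha)$. The eigenvalues of $K_0$ with $\kappa\ge1$ are below $4\lambda$, so $\nu_j^0=\lambda/\lambda_{n0}(u)$ with $n=\ell+j$. Hence $\lambda_{n0}(u)=\lambda[1+O(\alpha)]$, and (4.7) determines the mass.

We have thus proved the main result. For every $0<\theta<\pi/2$ there is an $\alpha_0(\theta)>0$ such that, for $0<\alpha<\alpha_0$, all poles of the ladder with kernel (2.3) in $|\operatorname{Re}\sqrt s|<2\operatorname{Re}m$ are real and simple. There is exactly one spin-$\ell$ multiplet for each pair of integers $0\le\ell<n$, and

$$
\boxed{\;M_{n\ell}^2=4(\operatorname{Re}m)^2-\frac{\alpha^2|m|^2}{n^2}\big[1+O(\alpha|\log\alpha|)\big],\qquad\operatorname{sign}(\text{norm})=(-1)^\ell\;}
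\tag{5.9}
$$

The error is uniform in $n$ and $\ell$.

The lightest state is the normal scalar with $n=1$. Since $V>0$ pointwise, its wave function is positive by the Perron–Frobenius theorem. It therefore appears with a positive residue in the correlator of $\varphi_1\varphi_2$.

## 6 Implications for six-derivative quantum gravity

Consider the action

$$
S=\int d^4x\sqrt g\,\Big\{-\frac R{16\pi G}+\frac12C_{\mu\nu\rho\sigma}\Phi(\Box)C^{\mu\nu\rho\sigma}+\frac12R\,\Theta(\Box)R+O(R_{\dots}^3)\Big\},
\tag{6.1}
$$

with linear $\Phi$ and $\Theta$, expanded about flat space. Let the tensor sector have conjugate pole masses $m$ and $m^*$. We take $G|m|^2\to0$ at fixed generic mass ratios, with the remaining couplings set by the scale $|m|$. The calculation below uses the usual nonrelativistic power counting and makes no claim to the rigour of Secs. 4 and 5.

The coupling of a ghost to a soft graviton follows from covariance, as for ordinary particles [19]. In a constant metric $\delta_{\mu\nu}+h_{\mu\nu}$, a linear change of coordinates restores the flat action. The ghost pole thus lies at $g^{\mu\nu}p_\mu p_\nu=-m^2$ for all five polarizations. To first order in $h$, the on-shell vertex at zero momentum transfer is $h^{\mu\nu}p_\mu p_\nu$ times the unit matrix in polarization space. This does not depend on $\Phi$, $\Theta$ or the cubic terms.

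The residue of the massless pole is that of Einstein gravity. The leading singularity of the kernel is therefore

$$
V\simeq\frac{16\pi G\,[\,2(p_1\cdot p_2)^2-m^2m^{*2}\,]}{(k-q)^2}.
\tag{6.2}
$$

At threshold, $p_1=(im,\mathbf 0)$ and $p_2=(im^*,\mathbf 0)$, so $p_1\cdot p_2=-|m|^2$. Then (6.2) reduces to (2.4) with

$$
\alpha=G|m|^2.
\tag{6.3}
$$

The bound states are supported at $|\mathbf k|\sim\alpha|m|$ and $k_0+b\sim\alpha^2|m|$, where (6.2) is of order $1/\alpha$. Massive exchange, annihilation and crossed exchange are regular in this region and of order $\alpha$. For crossed exchange this is because the momentum transfer is close to $2b$. Derivative corrections to the vertex and irreducible loops cost at least one power of $\alpha$, up to logarithms.

In the same region $N_+\simeq4|m|^2$ and $2A\simeq2a+a\mathbf k^2/|m|^2$. Integrating the Bethe–Salpeter equation over $k_0$ gives

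$$
\Big(-\frac{\nabla^2}{2m_r}-\frac{G|m|^2}r\Big)\psi=(M-2a)\psi,\qquad m_r=\frac{mm^*}{m+m^*}=\frac{|m|^2}{2a}.
\tag{6.4}
$$

Both the reduced mass and the Newton attraction are real and positive. At leading order the levels are

$$
M_n=2\operatorname{Re}m-\frac{G^2|m|^6}{4n^2\operatorname{Re}m},
\tag{6.5}
$$

in agreement with (5.9). Annihilation into gravitons gives a width at most of order $G^2|m|^2|\psi(0)|^2\sim\alpha^5|m|$. The low levels are thus narrow resonances, separated by amounts of order $\alpha^2|m|$.

The adjoint in Sec. 3 now also interchanges the two polarizations. On states of total spin $S=0,\dots,4$ of two spin-2 constituents, this interchange equals $(-1)^S$. The two ghost residues multiply to a positive number, and the Coulomb eigenvalues increase with $s$. Hence

$$
\operatorname{sign}(\text{norm})=(-1)^{\ell+S}.
\tag{6.6}
$$

The level $n=1$ contains fifteen normal states with $S=0,2,4$ and ten ghosts with $S=1,3$. For a complex pair in the scalar sector of (6.1), the same formulas hold with $S=0$, and the lowest state is normal.

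## 7 Conclusions

The critical coupling found in [5] is a property of the contact interaction. With the massless mode retained, conjugate ghosts bind for every complex mass and every coupling. We obtained the exact ladder spectrum for massless exchange and the complete weak-coupling ladder spectrum for the six-derivative kernel. At leading order, the universality of gravity carries the result over to the tensor ghosts, even when their masses lie far below the Planck scale.

The same force also produces composite ghosts with real masses. In the scalar model they first appear at $n=2$, $\ell=1$, and in the tensor sector of gravity they already occur in the lowest level. Weak binding alone therefore does not remove negative norms. It has to be supplemented by a further restriction on the states, such as the superselection rule of [11].

We have not proved permanent confinement, nor controlled the theory beyond the ladder at strong coupling. Whether the composite ghosts survive in that regime remains open.
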